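\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\db{\operatorname{\mathsf{D^b}}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\F{\mathbb{F}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{Im}}
\def\ker{\operatorname{Ker}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathbf{p}}
\def\radius{\operatorname{radius}}
\def\size{\operatorname{size}}
\def\Z{\mathbb{Z}}

\begin{document}
\title[On the radius of the category of modular representations]{On the radius of the category of modular representations\\of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 18G80, 16E10, 20D15}
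\keywords{block, dimension, $p$-group, $p$-rank, radius, singularity category, stable module category}
\begin{abstract}
Let $k$ be a field of characteristic $p>0$ and $G$ a finite group of $p$-rank $r$.
By theorems of Rouquier and Oppermann, the stable module category of $kG$ has dimension at least $r-1$.
We prove a converse: the radius of the module category of $kG$, and hence the dimensions of its stable and bounded derived categories, are bounded above by a function of $r$ alone.
The same holds for a block in terms of the rank of its defect group.
We also show that any such function grows at least quadratically.
\end{abstract}
\maketitle

\section{Introduction}

The dimension of a triangulated category, due to Rouquier \cite{R2}, counts the cones needed to build all objects from a single one.
The radius and the size of Dao and Takahashi \cite{DT} are its counterparts for module categories.
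This paper is concerned with these invariants for group algebras of finite groups.

Let $k$ be a field of characteristic $p>0$ and $G$ a finite group.
Write $\mod kG$ for the category of finitely generated $kG$-modules, $\db(kG)$ for its bounded derived category, and $\ds(kG)$ for the singularity category, which is equivalent to the stable module category.
Let $r$ be the {\em $p$-rank} of $G$, that is, the largest rank of an elementary abelian $p$-subgroup.
One of the first applications of Rouquier's dimension was the inequality
$$
\dim\ds(kG)\ge r-1.
$$
It was proved, along with its version for blocks, by Rouquier \cite{R1} for $p=2$ and by Oppermann \cite{O1} for all $p$, and it settled a conjecture of Benson on Loewy lengths; see also \cite{BIKO}.

This raises the converse problem: {\em does the $p$-rank also bound the dimension from above?}
To our knowledge this has been open, even for $r=2$.
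The general upper bound available is the Loewy length of the group algebra of a Sylow $p$-subgroup \cite{Au,R1}, which is unbounded in each rank $r\ge1$.
Better bounds have been obtained in special cases by estimating Auslander's representation dimension, which is at least $\dim\ds(kG)+2$ when $r\ge1$.
For perfect $k$ and abelian Sylow $p$-subgroups, Xi's inequality for tensor products \cite{X} gives $\dim\ds(kG)\le2r-2$; groups with abelian Sylow subgroups are studied further in \cite{BE,HH,P}.
Tame algebras have representation dimension at most three by a recent theorem of Chen, Chen, Wen and Xia \cite{CCWX}.

Our main result answers the problem in the affirmative, with a bound that does not even involve $p$.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p>0$ and $G$ a finite group of $p$-rank $r\ge1$.
Then
$$
\dim\ds(kG)\le\radius(\mod kG)\le\size(\mod kG)<2^{6r^3}.
$$
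Moreover, the following hold for a Sylow $p$-subgroup $P$ of $G$.
\begin{enumerate}[\rm(1)]
\item
If all elements of $P$ of order $p$ (of order at most $4$ when $p=2$) are central in $P$, then $\size(\mod kG)\le3r-2$.
\item
If $P$ has exponent $p$ and nilpotency class at most $c$, then $\size(\mod kG)\le(4c-1)\binom{r+1}{2}-2$.
\end{enumerate}
\end{thm}

For instance, a single bound serves for all finite subgroups of $\mathrm{GL}_n(F)$, all fields $F$ and all primes $p\ne\operatorname{char}F$.
Together with the known lower bound, the theorem determines which families of blocks have bounded dimension.

\begin{cor}\label{block}
Let $k$ be algebraically closed, and let $B$ be a block of $kG$ whose defect group has $p$-rank $r\ge1$.
Then
$$
r-1\le\dim\ds(B)\le\dim\db(B)<2^{6r^3+1}.
$$
Thus, in any family of such blocks, where $p$ may vary, the dimensions of the stable (or bounded derived) categories are bounded if and only if the ranks of the defect groups are bounded.
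\end{cor}

The abelian case and Theorem \ref{main}(1) might suggest that a linear bound always holds.
Our last result shows that it does not, and that the quadratic growth in Theorem \ref{main}(2) is optimal for each $c\ge2$.

\begin{thm}\label{lower}
Let $r\ge4$, let $p\ge r^2$ be a prime, and let $k$ be an uncountable field of characteristic $p$.
Then there is a group $P$ of exponent $p$, class at most two and $p$-rank $r$ such that
$$
\dim\ds(kP)\ge\lfloor r^2/8\rfloor-1.
$$
In particular, the representation dimension of $kP$ is greater than $r^2/8$.
\end{thm}

The proof of Theorem \ref{main} resembles an argument of Shimada and Takahashi \cite{ST}.
They build a module over $S/(x_1\cdots x_n)$ out of the $n$ layers of a filtration at a cost independent of $n$.
For this they glue presentations of the layers into a triangular matrix and rescale each diagonal block according to the position of its layer; what is left over is a direct sum of cyclic modules $S/(x_i\cdots x_n)$.
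We treat the layers of a filtered module over a group algebra in an analogous way, using whole resolutions in place of presentations.
The terms again become direct sums of cyclic modules, and only boundedly many terms survive if the filtration of the algebra is suitably balanced.
The remaining task is to find balanced filtrations, which is a matter of group theory.

All the proofs are contained in Section 2.

\section{Proofs of the results}

In this section $k$ is a field of characteristic $p>0$, groups are finite, and modules are finite-dimensional.
Unadorned tensor products are over $k$.
For a $p$-group $P$ we denote by $\Omega_1(P)$ the subgroup generated by the elements of order $p$, by $P^p$ the subgroup generated by the $p$th powers, and by $P=\gamma_1(P)\supseteq\gamma_2(P)\supseteq\cdots$ the lower central series.
We put $[g,h]=g^{-1}h^{-1}gh$.

Let $A$ be a finite-dimensional algebra and $M$ an $A$-module.
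Let $|M|_1$ consist of the direct summands of finite direct sums of copies of $M$.
For $n\ge2$, let $|M|_n$ consist of the direct summands of modules $Y$ admitting an exact sequence $0\to X\to Y\to Z\to0$ with $X\in|M|_{n-1}$ and $Z\in|M|_1$.
Then $\size(\mod A)$ is the least $n$ such that $\mod A=|M|_{n+1}$ for some $M$; it is also called the extension dimension of $A$.
The {\em radius} is defined in the same way, except that $A$ and all syzygies may be used at no cost.
An extension of a module in $|M|_a$ by one in $|M|_b$ lies in $|M|_{a+b}$, and an exact functor $\Phi$ sends $|M|_a$ into $|\Phi M|_a$; see \cite{DT,ZMH}.

We begin with some formal properties of the size.

\begin{lem}\label{formal}
Let $G$ be a group.
\begin{enumerate}[\rm(1)]
\item
If $A$ is $kG$ or a block of $kG$, then $\dim\ds(A)\le\radius(\mod A)\le\size(\mod A)$ and $\dim\ds(A)\le\dim\db(A)\le2\size(\mod A)+1$.
\item
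If $H$ is a subgroup of $G$, then $\size(\mod kH)\le\size(\mod kG)$, with equality when $H$ is a Sylow $p$-subgroup.
If $B$ is a block of $kG$ with defect group $D$, then $\size(\mod B)\le\size(\mod kD)$.
\item
Let $M$ be a $kG$-module and $\ell,m\ge1$.
Suppose that every $kG$-module $X$ admits an exact sequence $0\to Y_{\ell-1}\to\cdots\to Y_0\to X\to0$ with all $Y_j\in|M|_m$.
Then $\size(\mod kG)\le\ell m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $\ds(A)$ each object is isomorphic to a module, projective modules vanish, and syzygies are shifts.
This gives the first chain of inequalities.
For the second, $\ds(A)$ is a quotient of $\db(A)$, and a bounded complex is an extension of two complexes with zero differential, formed by its cycles and its boundaries (cf. \cite{Ha}).

(2) Induction and restriction are exact, and a $kH$-module $X$ is a summand of $\operatorname{Res}\operatorname{Ind}X$.
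If $H$ is a Sylow $p$-subgroup, a $kG$-module $X$ is a summand of $\operatorname{Ind}\operatorname{Res}X$.
Likewise, a $B$-module $X$ is a summand of $B\otimes_{kD}X$.

(3) Consider the exact functor $\Sigma=-\otimes(kG/(kG)^G)$.
Let $K$ be the kernel of $Y_0\to X$.
As $K\otimes kG$ is injective, the pushout of $K\to Y_0$ and $K\to K\otimes kG$ gives an exact sequence
$$
0\to Y_0\to X\oplus(K\otimes kG)\to\Sigma K\to0.
$$
Induction on the length of the given sequence shows that $X\in|\bigoplus_{j=0}^{\ell-1}\Sigma^jM|_{\ell m}$.
\end{proof}

Next we set up the filtrations to be used.

\begin{enumerate}[(a)]
\item
A {\em filtered space} is a finite-dimensional vector space $V$ with a descending chain of subspaces $F^wV$ $(w\in\Z)$ such that $F^0V=V$ and $F^wV=0$ for $w\gg0$.
Tensor products are filtered as usual, so that $\gr(V\otimes V')=\gr V\otimes\gr V'$.
A complex of filtered spaces is {\em strictly exact} if its associated graded complex is exact.
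In this case it is exact, and it stays exact modulo $F^w$ for each $w$.
\item
A {\em weight} on a $p$-group $P$ is a map $\omega:P\setminus\{1\}\to\Z_{>0}$, extended by $\omega(1)=\infty$, such that for all $g,h\ne1$:
\begin{enumerate}[(W1)]
\item $\omega(gh)\ge\min\{\omega(g),\omega(h)\}$;
\item $\omega([g,h])>\omega(g)+\omega(h)$;
\item either $g^p=1$ or $\omega(g^p)=p\,\omega(g)$.
\end{enumerate}
For an integer $\sigma\ge1$, we call $\omega$ {\em $\sigma$-balanced} if $\omega(g)\le\sigma\omega(h)$ for all elements $g,h$ of order $p$.
\item
Given a weight on $P$, let $F^wkP$ be the span of the products $(g_1-1)\cdots(g_s-1)$ with $s\ge0$ and $\sum_i\omega(g_i)\ge w$.
Then $F^vkP\cdot F^wkP\subseteq F^{v+w}kP$.
Since the augmentation ideal is nilpotent, $kP$ is a filtered space.
\end{enumerate}

The following is a variant of theorems of Jennings \cite{J} and Quillen \cite{Q}.

\begin{lem}\label{graded}
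Let $P\ne1$ be a $p$-group with a weight $\omega$.
Then there is an isomorphism of graded algebras
$$
\gr kP\cong k[x_1,\dots,x_n]/(x_1^{q_1},\dots,x_n^{q_n}),
$$
where $x_i$ is homogeneous and $q_i\deg x_i=p\,\omega(z_i)$ for some $z_i\in P$ of order $p$.
Furthermore, $|P:P^p|\le p^n\le|\Omega_1(P)|$.
\end{lem}

\begin{proof}
By (W1)--(W3), the sets $P_w=\{g\mid\omega(g)\ge w\}$ are normal subgroups, and $L=\bigoplus_{w\ge1}P_w/P_{w+1}$ is an $\F_p$-vector space.
Put $e=\dim L$, so that $|P|=p^e$.
We use the identities
$$
gh-1=(g-1)+(h-1)+(g-1)(h-1),\qquad gh-hg=hg([g,h]-1),\qquad(g-1)^p=g^p-1.
$$
By the first, $g\mapsto g-1$ induces a graded additive map $\iota:L\to\gr kP$, whose image generates $\gr kP$ as an algebra.
By the second and (W2), this algebra is commutative.
By the third and (W3), $\iota(L)$ is closed under $p$th powers.
Hence $\gr kP$ is spanned by the $p^e$ monomials with exponents less than $p$ in the images of a basis of $L$.
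As $\dim\gr kP=p^e$, these monomials form a basis, and we may identify $L$ with $\iota(L)$.

The $p$th power map $\pi:L\to L$ is $\F_p$-linear and sends $L_w$ to $L_{pw}$.
For each $w$ prime to $p$, decompose the graded $\F_p[\pi]$-module $\bigoplus_{j\ge0}L_{p^jw}$ into cyclic ones.
We obtain homogeneous elements $x_1,\dots,x_n$ and powers $q_1,\dots,q_n>1$ of $p$ such that $x_i^{q_i}=0$ and the elements $x_i^{p^j}$ with $p^j<q_i$ form a basis of $L$.
The surjection $k[x_1,\dots,x_n]/(x_1^{q_1},\dots,x_n^{q_n})\to\gr kP$ is bijective, since $q_1\cdots q_n=p^e$.

Let $z_i\in P$ represent $x_i^{q_i/p}$.
Then $\omega(z_i^p)>p\,\omega(z_i)$, so $z_i^p=1$ by (W3).
Finally, a subgroup $H$ of $P$ defines a subspace $\bigoplus_w(H\cap P_w)P_{w+1}/P_{w+1}$ of $L$ with $|H|$ elements.
For $H=\Omega_1(P)$ it contains the $n$ independent elements $x_i^{q_i/p}$, and for $H=P^p$ it contains $\pi L$, which has codimension $n$.
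\end{proof}

We now come to the key step, which plays the role of \cite[Lemma 2.3]{ST}.
The generator is a weighted form of Auslander's generator \cite{Au}.
The wreath product is included in order to handle group extensions later.

\begin{prop}\label{key}
Let $N\ne1$ be a $p$-group with a $\sigma$-balanced weight and with $|\Omega_1(N)|\le p^n$.
Let $Q$ be a $p$-group of order $m$, and let $W=N^m\rtimes Q$ be the regular wreath product, where $N^m$ denotes the direct power.
Then
$$
\size(\mod kW)\le m\bigl((2\sigma+1)mn-1\bigr)-1.
$$
In particular, $\size(\mod kN)\le(2\sigma+1)n-2$.
\end{prop}

\begin{proof}
We may assume that $n$ is the number of variables in Lemma \ref{graded} applied to $N$.
Put $d_i=q_i\deg x_i$ and $d=\min_id_i$.
Then $d\le d_i\le\sigma d$ for all $i$.
Set
$$
H=N^m,\qquad T=\sigma mnd,\qquad\ell=(2\sigma+1)mn-1.
$$
The tensor product filtration of $kH=(kN)^{\otimes m}$ consists of $Q$-stable ideals.
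The top degree of $\gr kH$ is $m\sum_i(d_i-\deg x_i)<T$, so $F^TkH=0$.

\smallskip\noindent{\em Step 1: a filtered resolution of $k$.}
In the periodic free resolution of $k$ over $k[x_i]/(x_i^{q_i})$, the generator of homological degree $e$ has internal degree at least $\lfloor e/2\rfloor d$.
The tensor product of these $n$ resolutions is a graded free resolution of $k$ over $\gr kN$.
Write its terms as $\gr kN\otimes V_j$ with $V_j$ a graded vector space, and filter $V_j$ by degree.

This resolution lifts to $kN$.
Indeed, let $K$ be a filtered module over the filtered algebra $kN$, and let $\gr kN\otimes V_j\to\gr K$ be a graded surjection.
Lifting the images of a homogeneous basis of $V_j$ gives a filtered map $kN\otimes V_j\to K$.
It is surjective on each $F^w$, as the filtrations are finite.
Hence its kernel, with the induced filtration, has as associated graded module the kernel of the given surjection.
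Starting from $K=k$ and repeating, we get a strictly exact resolution $C\to k$ with $C_j=kN\otimes V_j$.

Let $Q$ permute the factors of $D=C^{\otimes m}$ with the usual signs, as in the construction of the Evens norm \cite[\S4.1]{Be}.
Then $D\to k$ is a complex of $kW$-modules, strictly exact by the K\"unneth formula.
We have
$$
D_j=kH\otimes U_j,\qquad U_j=\textstyle\bigoplus_{j_1+\cdots+j_m=j}V_{j_1}\otimes\cdots\otimes V_{j_m},
$$
where $H$ acts on the first factor and $Q$ acts diagonally.
The space $U_j$ has a homogeneous basis indexed by the tuples $(e_1,\dots,e_{mn})$ of nonnegative integers with sum $j$.
The degree of such a basis element is at least $d\sum_i\lfloor e_i/2\rfloor\ge d\lceil(j-mn)/2\rceil$.
Therefore
\begin{equation}\label{vanish}
F^TU_j=U_j\quad\text{for all }j\ge\ell.
\end{equation}

\smallskip\noindent{\em Step 2: truncation.}
Let $X$ be a $kW$-module, and filter it by the submodules $F^wX=(F^wkH)X$.
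With the diagonal action, $D\otimes X\to X$ is a strictly exact complex of $kW$-modules, filtered by subcomplexes of $kW$-modules.
It glues together the resolutions $D\otimes(F^wX/F^{w+1}X)$ of the layers of $X$, the filtration of the $w$th one being shifted by $w$.
Put $Y_j=(D_j\otimes X)/F^T(D_j\otimes X)$.
Since $F^TX=0$, reduction modulo $F^T$ and \eqref{vanish} yield an exact sequence
$$
0\to Y_{\ell-1}\to\cdots\to Y_1\to Y_0\to X\to0.
$$

\smallskip\noindent{\em Step 3: the terms.}
Let $U$ be a $kQ$-module filtered by submodules.
Let $I(U)$ be the filtered space $kH\otimes U$, with $H$ acting on the first factor and $Q$ acting diagonally, and put $\Phi(U)=I(U)/F^TI(U)$.
The map
$$
\theta:I(U_j\otimes X)\to D_j\otimes X,\qquad h\otimes u\otimes x\mapsto h\otimes u\otimes hx\quad(h\in H)
$$
is an isomorphism of $kW$-modules.
If $g$ lies in one of the factors $N$ of $H$, then $g-1$ acts on $D_j\otimes X$ as $(g-1)\otimes g+1\otimes(g-1)$, and so raises the filtration by at least $\omega(g)$.
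Thus $F^wkH$ raises it by at least $w$.
As $\theta$ is $kH$-linear and is the identity on $1\otimes U_j\otimes X$, it maps $F^w$ into $F^w$.
Its source and target are the same filtered space, so it maps $F^w$ onto $F^w$.
Hence $Y_j\cong\Phi(U_j\otimes X)$.

Set $M=\bigoplus_{w=1}^TkH/F^wkH$, where $Q$ acts by conjugation.
If $Q$ acts trivially on $U$, then $U$ is a direct sum of filtered lines, and $\Phi$ sends a line placed in degree $w$ to $kH/F^{T-w}kH$.
So $\Phi(U)\in|M|_1$ in this case.
In general, a submodule $U'$ of $U$ gives a strictly exact sequence $0\to U'\to U\to U/U'\to0$ for the induced filtrations, and $\Phi$ turns it into an exact sequence.
The radical series of $U$ has at most $m$ layers, and $Q$ acts trivially on each of them.
Consequently $\Phi(U)\in|M|_m$.

Thus $Y_j\in|M|_m$ for all $j$, and $M$ does not depend on $X$.
Lemma \ref{formal}(3) finishes the proof.
\end{proof}

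To apply the proposition we need balanced weights, and the next two lemmas provide them.
Put $\p=p$ if $p$ is odd, and $\p=4$ if $p=2$.
We say that a $p$-group is {\em $p$-central} if each element $g$ with $g^{\p}=1$ is central.
The following classical facts will be used.

\begin{rem}\label{facts}
Let $P$ be a $p$-group.
\begin{enumerate}[(1)]
\item
(Alperin \cite{Al}, \cite[III.12.1]{Hu})
Let $E$ be maximal among the abelian normal subgroups of $P$ of exponent dividing $\p$.
Then every $g\in C_P(E)$ with $g^{\p}=1$ belongs to $E$.
\item
(P. Hall, see \cite[III, \S10]{Hu})
If $|P:P^p|<p^p$, then $P$ is regular.
Quotients of regular groups are regular.
If $P$ is regular, then $|\Omega_1(P)|=|P:P^p|$, the set $\{g\mid g^{p^a}=1\}$ is a subgroup for each $a\ge0$, and $[g^{p^a},h]=1$ implies $[g,h]^{p^a}=1$.
\end{enumerate}
\end{rem}

\begin{lem}\label{central}
A $p$-central $p$-group $N$ has a $1$-balanced weight.
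\end{lem}

\begin{proof}
We first recall why $N/Z$ is $p$-central for $Z=\Omega_1(N)$; compare the proof of \cite[III.12.2]{Hu}.
Let $B/Z$ be maximal among the abelian normal subgroups of $N/Z$ of exponent dividing $\p$.
By Remark \ref{facts}(1) it is enough to see that $B/Z$ is central.
Take $b\in B$ and $g\in N$, and put $a=[b,g]\in B$.
Since $(b^p)^{\p}=1$, the element $b^p$ is central.
Since $[B,B]\subseteq Z$, we get
$$
b^p=(g^{-1}bg)^p=(ba)^p=b^pa^p[a,b]^{\binom p2}.
$$
If $p$ is odd, this says $a^p=1$.
If $p=2$, it gives $a^2\in Z$; then $a$ is central, so $[a,b]=1$ and $a^2=1$.
In both cases $a\in Z$, as required.

By induction, $Z_i=\{g\mid g^{p^i}=1\}$ is a normal subgroup and $N/Z_i$ is $p$-central for each $i\ge0$.
Hence, writing $o(g)$ for the order of $g$, we have either $[g,h]=1$ or $o([g,h])\le\min\{o(g),o(h)\}/\p$.
Put $\omega(g)=|N|/o(g)$ for $g\ne1$.
Then (W1) holds because the $Z_i$ are subgroups, and (W2) holds because $\p\ge3$.
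Clearly $\omega$ satisfies (W3) and is $1$-balanced.
\end{proof}

\begin{lem}\label{groups}
Let $P$ be a $p$-group of $p$-rank $r\ge1$.
\begin{enumerate}[\rm(1)]
\item
There is a $p$-central normal subgroup $N\ne1$ of $P$ whose index is at most $p^{\binom r2}$ if $p$ is odd, and at most $4^{r^2}$ if $p=2$.
\item
If $p\ge3^{2r-1}$, then $|\Omega_1(P)|\le p^{\binom{r+1}2}$ and $P$ has a $9^{r-1}$-balanced weight.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $E$ as in Remark \ref{facts}(1).
Then $N=C_P(E)$ is normal and $p$-central, and $P/N$ embeds in $\operatorname{Aut}E$.
The group $E$ is generated by $r$ elements and has order at most $\p^r$, which settles the case $p=2$.
For odd $p$, the group $P/N$ embeds in the group of upper unitriangular $r\times r$ matrices over $\F_p$, which has order $p^{\binom r2}$ and class $r-1$.

(2) We keep $E$ and $N$.
Lemmas \ref{central} and \ref{graded} give $|N:N^p|\le|\Omega_1(N)|\le p^r$.
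Therefore $|P:P^p|\le p^{\binom{r+1}2}<p^p$.
By Remark \ref{facts}(2), the group $P$ is regular, and $\Omega_1(P)$ has exponent $p$ and order at most $p^{\binom{r+1}2}$.

Define normal subgroups by $A_0=\Omega_1(P)$ and $A_{u+1}=[A_u,P]$.
Then $A_{r-1}\subseteq\gamma_r(P)\subseteq N$, so $A_{r-1}\subseteq E$ by Remark \ref{facts}(1).
As $|E|\le p^r$, we obtain $A_{2r-1}=1$.
For an element $g$ of order $p^{a+1}$ with $a\ge0$, let $u(g)\le2r-2$ be the largest integer $u$ with $g^{p^a}\in A_u$, and put
$$
\omega(g)=3^{u(g)}|P|/p^a.
$$
For all $g\in P$, $a\ge0$ and $0\le u\le2r-1$ we have
\begin{equation}\label{level}
\omega(g)\ge3^u|P|/p^a\iff g^{p^a}\in A_u.
\end{equation}
Indeed, this is the definition if $o(g)=p^{a+1}$.
Since $p\ge3^{2r-1}$, both sides are true if $o(g)$ is smaller, and both are false if it is larger.

As $P/A_u$ is regular, the elements satisfying \eqref{level} form a subgroup, which proves (W1).
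Let $g$ have order $p^{a+1}$ and put $u=u(g)$.
Then $g^{p^a}$ is central in the regular group $P/A_{u+1}$, so $[g,h]^{p^a}\in A_{u+1}$ for all $h$.
Now \eqref{level} gives $\omega([g,h])\ge3\omega(g)$.
By symmetry $\omega([g,h])\ge3\omega(h)$, and (W2) follows.
If $g^p\ne1$, then $u(g^p)=u(g)$, whence (W3).
On elements of order $p$ the values of $\omega$ lie between $|P|$ and $3^{2r-2}|P|$.
\end{proof}

We are ready to prove the upper bounds.
For small primes we pass to a $p$-central subgroup of bounded index; Symonds \cite{Sy} uses a similar reduction in his work on cohomology rings of groups of bounded rank.

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{formal}(1),(2), it suffices to estimate $\size(\mod kP)$.
If $p\ge3^{2r-1}$, then Lemma \ref{groups}(2) and Proposition \ref{key} give
$$
\size(\mod kP)<(2\cdot9^{r-1}+1)\tbinom{r+1}2\le9^rr^2<2^{6r^3}.
$$
Suppose $p<3^{2r-1}$, and take $N$ as in Lemma \ref{groups}(1).
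Then $Q=P/N$ has order $m\le4^{r^3}$, and $|\Omega_1(N)|\le p^r$.
By the theorem of Krasner and Kaloujnine \cite{KK}, $P$ embeds in the regular wreath product $W=N^m\rtimes Q$.
Lemma \ref{formal}(2), Lemma \ref{central} and Proposition \ref{key} yield
$$
\size(\mod kP)\le\size(\mod kW)<3rm^2\le2^{6r^3}.
$$

(1) Here $P$ is $p$-central.
By Lemma \ref{central}, Proposition \ref{key} applies to $N=P$ with $\sigma=1$ and $n=r$.

(2) A $p$-central group of exponent $p$ is elementary abelian, and so is any group of exponent $2$.
Hence $|P|\le p^{\binom{r+1}2}$ by Lemma \ref{groups}(1).
Put $\omega(g)=2u-1$ for $g\in\gamma_u(P)\setminus\gamma_{u+1}(P)$.
Since $[\gamma_u(P),\gamma_v(P)]\subseteq\gamma_{u+v}(P)$, this is a weight, and it is $(2c-1)$-balanced.
Apply Proposition \ref{key}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{block}]
The first inequality is the theorem of Rouquier and Oppermann \cite{R1,O1}.
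Lemma \ref{formal}(2) and Theorem \ref{main}, applied to the defect group, show that $\size(\mod B)\le2^{6r^3}-1$.
The other two inequalities now follow from Lemma \ref{formal}(1).
\end{proof}

We turn to the lower bound.
Let $p$ be odd, and let $b:V\times V\to Z$ be an alternating bilinear map of finite-dimensional $\F_p$-vector spaces.
Denote by $P_b$ the set $V\times Z$ with the multiplication
$$
(v,z)(v',z')=(v+v',\,z+z'+\tfrac12b(v,v')).
$$
This is a group of exponent $p$ with central subgroup $Z$, quotient $P_b/Z=V$ and commutator map $b$.
The next proposition shows that for large $p$ the dimension detects the quotient $V$, however small the abelian subgroups are.
Its proof uses Koszul objects as in \cite{BIKO}, and Oppermann's idea \cite{O2} of obtaining ghost maps from a generic member of a family.

\begin{prop}\label{quotient}
Let $k$ be uncountable and $n=\dim_{\F_p}V\ge2$.
If $p\ge3n$, then $\dim\ds(kP_b)\ge n-1$.
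\end{prop}

\begin{proof}
Put $P=P_b$ and $m=n-1$.
The group $\Gamma=\F_p^\times$ acts on $P$ by $t(v,z)=(tv,t^2z)$.
Set $\widetilde P=P\rtimes\Gamma$ and $\widetilde V=V\rtimes\Gamma$.
The ring $H^*(V,k)$ is the tensor product of the exterior algebra on $H^1(V,k)$ and a polynomial ring $k[y_0,\dots,y_m]$, where the $y_i\in H^2(V,\F_p)$ are Bocksteins.
The group $\Gamma$ acts on all these generators through one character $\chi$ of order $p-1$, and on the analogous generators of $H^*(Z,k)$ through $\chi^2$.
Thus the $y_i$ are morphisms $k\to L$ in $\db(k\widetilde V)$, where $L=\chi^{-1}[2]$.
We write $L^a$ for the tensor powers of $L$.

Fix a $kP$-module $M$.
It is defined over a finitely generated subfield $k_0$ of $k$.
Choose $\lambda_1,\dots,\lambda_m\in k$ algebraically independent over $k_0$, put $\zeta_i=y_i-\lambda_iy_0$, and form exact triangles
$$
L^{-1}\xrightarrow{\zeta_i}k\xrightarrow{\alpha_i}K_i\xrightarrow{\beta_i}L^{-1}[1]\qquad(1\le i\le m)
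$$
in $\db(k\widetilde V)$.
Let $K,\alpha,\beta$ be the tensor products of the $K_i,\alpha_i,\beta_i$ respectively, and consider
$$
\eta:K\xrightarrow{\beta}L^{-m}[m]\xrightarrow{y_0^{m+1}}L[m]\xrightarrow{\alpha}K\otimes L[m].
$$
We keep the same letters after inflation and restriction.
Over $V$ and $P$ we have $L=k[2]$.
The cohomology of the complex $K$ lies in degrees $0,\dots,m$.
Recall that group cohomology and Tate cohomology with coefficients in a bounded complex agree in all degrees above the top cohomology of that complex.

\smallskip\noindent{\em Step 1: $\eta\ne0$ in $\db(k\widetilde V)$.}
It suffices to check this in $\ds(kV)$.
The sequence $\zeta_1,\dots,\zeta_m$ is regular on $H^*(V,k)$, so $\alpha$ induces an isomorphism $H^*(V,k)/(\zeta_1,\dots,\zeta_m)\cong H^*(V,K)$.
Hence $\alpha y_0^{m+1}\in H^{2m+2}(V,K)$ is nonzero, and it stays nonzero in $\ds(kV)$.
In that category $K_i$ is a shift of the Carlson module of $\zeta_i$.
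Since $p$ is odd and $\zeta_i$ has even degree, a theorem of Carlson \cite[Proposition 5.9.6]{Be} says that $\zeta_i$ acts as zero on $K_i$, and therefore on $K$.
The triangles above then show that, for every object $X$, composition with $X\otimes\beta_i$ is injective on morphisms into shifts of $K$.
Using this for $i=1,\dots,m$ in turn, we get $\eta\ne0$.

\smallskip\noindent{\em Step 2: $\eta\ne0$ in $\ds(kP)$.}
View $\eta$ as a morphism $k\to Y$, where $Y=K^*\otimes K\otimes L[m]$ and $K^*$ is the $k$-dual of $K$.
The object $K$ is an iterated extension of objects $L^{-a}[a]$ with $0\le a\le m$.
So $Y$ is an iterated extension of objects $L^{m+1-s}[s]$ with $0\le s\le2m$.
Regard $R=\operatorname{RHom}_{kZ}(k,k)$ as a complex of $k\widetilde V$-modules.
In the derived categories we have $\Hom_{\widetilde P}(k,Y)=\Hom_{\widetilde V}(k,R\otimes Y)$, and inflation is induced by $k=H^0R\to R$.
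Its kernel is thus a quotient of $\Hom_{\widetilde V}(k,(\tau_{\ge1}R)\otimes Y[-1])$.
To prove that inflation is injective, it is therefore enough to verify that
$$
\Hom_{\widetilde V}\bigl(k,\,H^q(Z,k)\otimes L^{m+1-s}[s-q-1]\bigr)=0\qquad(q\ge1,\ 0\le s\le2m).
$$
This group is the $\chi^{m+1-s}$-eigenspace of $H^i(V,k)\otimes H^q(Z,k)$, where $i+q=2m+1-s$.
On a monomial in that tensor product $\Gamma$ acts through $\chi^w$ for an integer $w$ with $i/2+2\lceil q/2\rceil\le w\le i+2q$.
As $q\ge1$, this implies $(i+q)/2+1\le w\le2(i+q)$, and hence
$$
0<\tfrac{s+1}2\le w-(m+1-s)\le3m+1<p-1.
$$
So the eigenspace is zero, and $\eta\ne0$ in $\db(k\widetilde P)$.
The index of $P$ in $\widetilde P$ is prime to $p$, so $\eta$ restricts to a nonzero element of $H^{m+2}(P,K^*\otimes K)$.
The complex $K^*\otimes K$ has no cohomology above degree $m$, and so $\eta\ne0$ in $\ds(kP)$.

\smallskip\noindent{\em Step 3: ghost maps.}
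We now work in $\ds(kP)$.
Put $X_i=\bigotimes_{j\ne i}K_j$, and let $\theta_i:K\to K[1]$ be the tensor product of $X_i$ with
$$
K_i\xrightarrow{\beta_i}k[-1]\xrightarrow{y_0}k[1]\xrightarrow{\alpha_i}K_i[1].
$$
Suppressing shifts, we have $\eta=\pm y_0\theta_1\cdots\theta_m$.
Hence $\theta_1\cdots\theta_m\ne0$.

We claim that $\Hom(M,\theta_i[e])=0$ for all $i$ and all $e\in\Z$.
On the graded space $\bigoplus_e\Hom(M,X_i[e])$, the map induced by $\beta_i$ has image in $\ker\zeta_i$, while the map induced by $\alpha_i$ kills $\im\zeta_i$.
So we need only show that $y_0(\ker\zeta_i)\subseteq\im\zeta_i$ for the linear maps
$$
y_0,\zeta_i:\Hom(M,X_i[e])\to\Hom(M,X_i[e+2]).
$$
These finite-dimensional spaces and the maps $y_0,y_i$ are defined over the field $k_0(\lambda_j\mid j\ne i)$, over which $\lambda_i$ is transcendental.
Hence, for an indeterminate $t$, the rank of $\zeta_i+ty_0$ over $k(t)$ equals the rank $\rho$ of $\zeta_i$.
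Suppose that $\zeta_if=0$ and $y_0f\notin\im\zeta_i$.
Choose $f_1,\dots,f_\rho$ whose images under $\zeta_i$ are linearly independent.
The vectors $(\zeta_i+ty_0)f_j$ and $y_0f=t^{-1}(\zeta_i+ty_0)f$ are linearly independent at $t=0$, hence over $k(t)$.
Then $\zeta_i+ty_0$ has rank greater than $\rho$, and this contradiction proves the claim.

By the ghost lemma \cite[Lemma 4.11]{R2}, the object $K$ cannot be built from $M$ with fewer than $m$ cones, allowing shifts, finite direct sums and direct summands.
Since $M$ was arbitrary, $\dim\ds(kP)\ge m$.
\end{proof}

It remains to choose $b$ so that $P_b$ has small rank, which is done by a counting argument of Ol'shanskii \cite{Ol}.

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Put $a=\lfloor r/2\rfloor$, $e=\lceil r/2\rceil$ and $n=\lfloor r^2/8\rfloor$, so that $2\le n\le ae/2$.
Let $V=\F_p^n$ and $Z=\F_p^e$.
The space $V$ has fewer than $p^{(a+1)n}$ subspaces of dimension $a+1$.
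The proportion of alternating maps $V\times V\to Z$ vanishing on a given one is $p^{-ea(a+1)/2}\le p^{-(a+1)n}$.
So some $b$ vanishes on none of them.
The image in $V$ of an abelian subgroup of $P_b$ then has dimension at most $a$, and $P_b$ has $p$-rank at most $a+e=r$.
Enlarging $Z$ by one dimension raises the rank by one, so we may arrange that it is exactly $r$.
As $p\ge r^2\ge3n$, Proposition \ref{quotient} gives $\dim\ds(kP_b)\ge n-1$.
The representation dimension of $kP_b$ is at least $\dim\ds(kP_b)+2\ge n+1$ by \cite{R1}.
\end{proof}

\begin{rem}
Let $f(r)$ be the supremum of $\dim\ds(kG)$ over all primes $p$, all fields $k$ of characteristic $p$ and all groups $G$ of $p$-rank $r$.
We have shown that $\lfloor r^2/8\rfloor-1\le f(r)<2^{6r^3}$ for $r\ge4$, and we do not know whether $f$ grows polynomially.
Nor do we know whether Auslander's representation dimension is bounded in terms of $r$; our argument does not show that the sequences in Proposition \ref{key} stay exact under $\Hom(M,-)$.
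\end{rem}

\end{document}
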